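# Light vector and axial-vector mesons in magnetized nuclear matter: chiral constraints and polarization-dependent sum rules

Claude

*Autonomous unpublished manuscript*

## Abstract

The masses of the light vector and axial-vector mesons are studied in cold nuclear matter in a magnetic field, with the condensates taken from chiral perturbation theory. The quark condensate is obtained in closed form for all $eB/m_\pi^2$, at leading chiral order and first order in the density. In spin-polarized neutron matter it shows inverse magnetic catalysis above a density close to $2f_\pi^2eB/(3\pi g_A^2m_\pi)$. The cause is the pion cloud of the nucleons, not their Dirac sea. At the same order, (inverse) catalysis only mixes the vector and axial-vector correlators, and it cancels from the sum rules for the masses. The masses are shifted instead by explicit $(eB)^2$ terms of the operator product expansion, which are derived through dimension four for each polarization. With a pole ansatz, and neglecting a dimension-six remainder, these terms give a magnetic polarizability of $-0.11\ {\rm GeV}^{-3}$ for the transverse $\rho^0$, with no new parameter. Quenched lattice values range from $-0.07$ to $-0.11\ {\rm GeV}^{-3}$. The pion-cloud shifts of the $\omega$ and $\rho^\pm$ levels and the $A_1^0\to\rho\pi$ widths are also given, with all Landau levels.

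## I. Introduction

Non-central heavy-ion collisions produce magnetic fields of several $m_\pi^2$ [1], and this has drawn attention to the properties of hadrons in magnetized matter. The $\rho$ and $\omega$ mesons are of special interest because they decay to dileptons. The $A_1$ meson, as the chiral partner of the $\rho$, links their spectra to chiral symmetry breaking. QCD sum rules relate these spectra to the condensates, in vacuum [2] and in nuclear matter [3].

In ref. [4], the light vector meson masses were calculated in magnetized nuclear matter, with condensates from a chiral $SU(3)$ mean-field model. The magnetized Dirac sea of the nucleons was studied in refs. [5, 6]. In ref. [7], Parui and Mishra included it in the sum rules for the $\rho$, $\omega$ and $A_1$ mesons, and they later added temperature [8]. They found that the condensate rises or falls with the field at saturation density, depending on whether the anomalous magnetic moments of the nucleons are dropped or kept. The masses respond through a factorized four-quark condensate, and the $A_1\to\rho\pi$ widths respond through the masses. The field does not appear explicitly in their operator product expansion (OPE), so all polarizations are degenerate. At zero density and with the anomalous moments, their solution extends only to $eB=3.9m_\pi^2$.

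Several results are known without a model. Soft pions mix the vector and axial-vector correlators at finite temperature [9], where they also spoil factorization [10], and in nuclear matter [11]. Chiral perturbation theory gives the vacuum condensate [12] and the nucleon energies [13] in a magnetic field. Sum rules with explicit field dependence have been used for charmonium, including pseudoscalar–vector mixing [14], for the pion channel [15], and for the $\rho$ magnetic moment [16]. The quadratic response of vector mesons has been studied with hidden local symmetry [17], on the lattice [18], and, for heavy flavors, in chiral perturbation theory [19].

In the present work, the mean-field input and the factorization assumption are both removed from the field dependence. Three main results are obtained, which to my knowledge are new:

1. The condensate of dilute magnetized nuclear matter is found in closed form, Eq. (7).
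2. Its field dependence is shown not to shift the sum rule masses at leading chiral order, Eq. (12). The mechanism of refs. [7, 8] is therefore absent in QCD at this order.
3. The terms that do shift the masses are derived for each polarization, Eqs. (19) and (23).

Section II treats the condensates, and Sec. III the sum rules. Section IV gives the energy levels and decay widths. The results and their limitations are discussed in Sec. V and summarized in Sec. VI.

## II. The chiral effective Lagrangian

The field points along $z$, and $b=eB>0$. The small scale is $p\sim m_\pi\sim\sqrt b\ll4\pi f_\pi$, and the ratio $b/m_\pi^2$ is arbitrary. Quantities are expanded to first order in the baryon density $\rho_B$, and each coefficient is expanded in $p$. As in ref. [7], the matter is taken to be homogeneous, so pion domain walls [20] are excluded. The symbol $\Delta$ denotes the change caused by the field at fixed density of each nucleon species and spin.

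With $U=\exp(i\tau^a\pi^a/f_\pi)$, the leading Lagrangian is

$$
\mathcal L=\frac{f_\pi^2}{4}{\rm Tr}\left[D_\mu UD^\mu U^\dagger+m_\pi^2(U+U^\dagger)\right]+N^\dagger\Big[iD_0-\frac{g_A}{2f_\pi}\tau^a\,\boldsymbol\sigma\!\cdot\!\mathbf D\pi^a\Big]N+\dots \tag{1}
$$

The condensate follows from the energy density $\mathcal E$ by the Feynman–Hellmann theorem [21]. Only the charged pions feel the field at this order, so

$$
\xi\equiv\frac{\Delta\langle\bar qq\rangle}{\langle\bar qq\rangle_0}=-\frac1{f_\pi^2}\frac{\partial\Delta\mathcal E}{\partial m_\pi^2}=-\frac{\Delta\langle\pi^+\pi^-\rangle}{f_\pi^2}, \tag{2}
$$

where expectation values are averaged over space. At zero density one has the known result [12]

$$
\xi_0=\frac{b}{16\pi^2f_\pi^2}\left[\ln2\pi-2\ln\Gamma(a)-2u(1-\ln u)\right],\qquad u=\frac{m_\pi^2}{2b},\quad a=u+\frac12 . \tag{3}
$$

For the nucleon contribution, let $E_n^2=m_\pi^2+(2n+1)b$ and define, through the Hurwitz zeta function,

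$$
Z=-b\sum_n\frac1{E_n}=-\sqrt{\frac b2}\,\zeta(\tfrac12,a),\qquad Y=-3b\sum_nE_n=-3b\sqrt{2b}\,\zeta(-\tfrac12,a). \tag{4}
$$

In weak fields, $Z=m_\pi+b^2/24m_\pi^3+\dots$ and $Y=m_\pi^3-b^2/8m_\pi+\dots$.

A static source emitting a $P$-wave pion involves the sums $K_\ell=\sum|D_\ell\phi(0)|^2/E^2$ over normalized pion modes $\phi$ of energy $E$. Here $\ell=0,\pm1$ is the orbital angular momentum along the field for a $\pi^+$, and its negative for a $\pi^-$. Each Landau level has density $b/2\pi$. The transverse derivatives are ladder operators, so the weights are $p_z^2$, $b(n+1)$ and $bn$ for $\ell=0,+1,-1$. Integrating over $p_z$ gives

$$
K_0=\frac{Y}{12\pi},\qquad K_\pm=\frac{b^2}{4\pi}\sum_n\frac{n+\frac12\pm\frac12}{E_n}=\frac{3m_\pi^2Z-Y}{24\pi}\mp\frac{bZ}{8\pi}. \tag{5}
$$

The only field-dependent divergence removed by the zeta function is linear in $b$ and independent of $m_\pi$. It renormalizes the magnetic moment of the source and does not enter Eq. (2).

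Let the label $+$ denote the states $p\!\uparrow$ and $n\!\downarrow$, whose magnetic moments are along the field, and let $-$ denote the other two. A nucleon emits a charged pion with $\ell=0$ without spin flip, or with $\ell=\pm1$ and twice the weight with spin flip. Second-order perturbation theory gives

$$
\mathcal E_\pm=-\frac{g_A^2}{4f_\pi^2}(K_0+2K_\pm)=-\frac{g_A^2}{16\pi f_\pi^2}(m_\pi^2\mp b)Z . \tag{6}
$$

This is a closed form of the pion–nucleon loop of ref. [13]. Its expansion reproduces the standard nonanalytic term of the magnetic moment and the polarizability $e^2g_A^2/768\pi^2f_\pi^2m_\pi$. The tree-level Zeeman and Landau energies depend on the quark mass only at $O(p^4)$.

Inserting Eq. (6) in Eq. (2), with $\rho_\pm$ the densities of the two classes of nucleons, one obtains

$$
\boxed{\;\xi=\xi_0-\sum_\pm\frac{\rho_\pm\,\Delta\sigma_\pm}{f_\pi^2m_\pi^2},\qquad 
\Delta\sigma_\pm=\frac{g_A^2m_\pi^2}{16\pi f_\pi^2}\left[\frac32m_\pi-Z-(m_\pi^2\mp b)\frac{\zeta(\frac32,a)}{4\sqrt{2b}}\right].\;} \tag{7}
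$$

The two terms of $\xi$ are $O(p^2)$ and $\rho_BO(p)$. The corrections are $O(p^4)$, $\rho_BO(p^2)$ and $O(\rho_B^2)$. Nucleon–antinucleon loops, with or without anomalous moments, contribute only to local operators of the effective theory. The lowest such operator that gives a $b^2$ term in the condensate is $m_qF_{\mu\nu}F^{\mu\nu}$. The Dirac sea is thus part of the $O(p^4)$ correction.

For $b\ll m_\pi^2$, Eq. (7) becomes

$$
\xi\simeq\frac{b^2}{96\pi^2f_\pi^2m_\pi^2}-\frac{g_A^2\,b\,(\rho_+-\rho_-)}{32\pi f_\pi^4m_\pi}.
$$

In fully polarized matter, $\rho_+=\rho_B$, the condensate therefore decreases with the field above the density

$$
\rho_c\simeq\frac{2f_\pi^2\,b}{3\pi g_A^2m_\pi}. \tag{8}
$$

The gluon condensate at zero density follows from the trace anomaly, whose electromagnetic part [22] must be kept:

$$
4\mathcal E-2b\frac{\partial\mathcal E}{\partial b}=-\frac98\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle+\sum_{u,d,s}m_q\langle\bar qq\rangle+\frac{b^2}{6\pi^2}. \tag{9}
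$$

The left side has no $b^2$ term. The pion and kaon loops each contribute $-b^2/96\pi^2$ to the quark mass term. Hence $\Delta\langle\frac{\alpha_s}\pi G^2\rangle\simeq7b^2/54\pi^2$ in weak fields.

## III. QCD sum rule framework

The neutral currents are $J^{V,\omega}_\mu=\frac12(\bar u\gamma_\mu u\mp\bar d\gamma_\mu d)$ and $J^A_\mu=\frac12(\bar u\gamma_\mu\gamma_5u-\bar d\gamma_\mu\gamma_5d)$. For a meson at rest with spin projection $\lambda$ along the field, define

$$
q_0^2R^\lambda=\epsilon^{\lambda*}_i\epsilon^\lambda_j\;i\!\int\! d^4x\,e^{iq_0t}\langle TJ_i(x)J_j(0)\rangle,\qquad r^\lambda(s)=\frac1\pi{\rm Im}R^\lambda, \tag{10}
$$

with $s=q_0^2=-Q^2$. The pion pole of the axial channel and the Landau damping term are included in $r^\lambda$ at $s=0$. The label $\parallel$ means $\lambda=0$, and $\perp$ means the average of $\lambda=\pm1$.

### A. Mixing of the correlators

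The argument adapts the soft-pion method of refs. [9, 11]. For $Q\gg p$, the product of two currents is local on the scale of a pion wavelength. It can be replaced by a sum of operators of the effective theory with the same chiral transformation law. Their coefficients depend on $q$, but not on the field or on the state.

Consider first the operators with no derivatives and no nucleon fields. In terms of left- and right-handed currents, $VV+AA\propto LL+RR$ and $VV-AA\propto LR+RL$.

The product $L^aL^b$ is invariant under $SU(2)_R$, which acts transitively on $U$. It is therefore represented by a constant, and the same holds for $R^aR^b$ and $J^\omega J^\omega$.

The product $L^aR^b$ belongs to the representation $(3,3)$, which occurs exactly once among the functions on $SU(2)$. It is therefore proportional to

$$
\mathcal O^{ab}=\tfrac12{\rm Tr}(\tau^aU\tau^bU^\dagger),\qquad \mathcal O^{33}=1-\frac{4\pi^+\pi^-}{f_\pi^2}+\dots \tag{11}
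$$

The coefficient is fixed by the vacuum correlator $R_V-R_A$. By Eq. (2), $\Delta\langle\mathcal O^{33}\rangle=4\xi$.

All other operators contribute at higher order.

- **Zero density.** An operator with one derivative has a vanishing expectation value, since no four-vector is invariant under both rotations about the field and boosts along it. A term linear in $F_{\mu\nu}$ without pion fields is forbidden by charge conjugation. The remaining operators contain two derivatives, a quark mass, $F\pi\pi$ or $F^2$. They depend on the field only at $O(p^4)$.
- **One nucleon, pionic operators.** The integral of $\pi^+\pi^-$ over the cloud of a nucleon is $O(p)$, as in Eq. (7). Each derivative costs a further power of $p$. Terms linear in the pion field vanish in the spatial average.
- **One nucleon, operators with nucleon fields.** At tree level the leading ones depend only on the populations of the spin states. They feel the field through a loop or through $F_{\mu\nu}$, and both effects are $O(p^2)$.

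Thus, for every polarization and every value of $b/m_\pi^2$,

$$
\boxed{\;\Delta R_V=-\Delta R_A=2\xi\,(R_V-R_A)_0,\qquad\Delta R_\omega=0,\;} \tag{12}
$$

up to $O(p^4)+\rho_BO(p^2)$. The subscript $0$ denotes the vacuum in the chiral limit. As a check, the pion pole of Eq. (12) gives $f_{\pi^0}^2=f_\pi^2(1+2\xi_0)$ at zero density, in agreement with ref. [12].

For the charged currents, $\mathcal O^{11}=1-2(\pi_2^2+\pi_3^2)/f_\pi^2+\dots$, so the mixing is half as large. Terms linear in $F_{\mu\nu}$ are then also allowed. They contain the Landau and Zeeman energies of Sec. IV.

Let $c_3$ be the coefficient of $1/Q^6$ in the OPE. For the neutral currents, Eq. (12) implies

$$
\Delta(c_3^V-c_3^A)=4\xi\,(c_3^V-c_3^A)_0,\qquad\Delta(c_3^V+c_3^A)=\Delta c_3^\omega=0 . \tag{13}
$$

At zero density, factorization would instead multiply all three quantities by $1+2\xi$.

Equation (12) contains only the vacuum correlators, and no double pole of the kind that a mass shift produces. The spectral function $r_V+2\xi(r_V-r_A)_0$ satisfies every sum rule with the coefficients (13), with unchanged masses and thresholds. Hence neither catalysis nor inverse catalysis shifts the sum rule masses at this order.

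The field also changes the spin populations. A spin-$\frac12$ nucleon carries only a vector polarization, so the resulting term is odd in $\lambda$ and drops out of $R^\parallel$ and $R^\perp$. It does split $\lambda=+1$ from $\lambda=-1$. The equal-time commutator of the currents, with $[\alpha_i,\alpha_j]=2i\epsilon_{ijk}\Sigma_k$, gives in all three channels

$$
\int_0^\infty ds\,\sqrt s\,(r^{+1}-r^{-1})=-\langle u^\dagger\Sigma_zu+d^\dagger\Sigma_zd\rangle=-g_A^{u+d}\sum_{i=p,n}(\rho_{i\uparrow}-\rho_{i\downarrow}). \tag{14}
$$

Here $g_A^{u+d}$ is the isoscalar axial charge of the nucleon, and radiative corrections are omitted.

### B. Field-dependent terms of the OPE

The mass shifts arise at the next order. The OPE is needed through dimension four, and it is derived at leading order in $\alpha_s$. Consider first a single current $\bar q\gamma_iq$, with $b_q=|e_q|b$.

A massless quark of momentum $k\mathbf n$ blocks the creation of a pair with momenta $\pm k\mathbf n$. Per unit density, this changes the spin-averaged correlator by $-4k(\delta_{ij}-n_in_j)/(4k^2-q_0^2)$. Expanding at large $q_0$, and adding the standard quark mass term [2], gives

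$$
Q^4R_{ij}\supset4\langle T^{00}\delta_{ij}-T^{ij}\rangle+2m_q\langle\bar qq\rangle\delta_{ij}, \tag{15}
$$

where $T^{\mu\nu}$ is the traceless quark energy-momentum tensor.

There is also a term $b_q^2/Q^4$. Its coefficient does not depend on the state, so it can be found by matching to a free quark of mass $M$, with $b_q\ll M^2\ll Q^2$. At zero spatial momentum, the one-loop polarization tensor in a magnetic field [23] is

$$
R^{\parallel,\perp}=\frac{N_c}{8\pi^2}\int_0^1\!dv\int_0^\infty\!\frac{dt}t\,e^{-tA}N_{\parallel,\perp},\qquad A=M^2+\tfrac14(1-v^2)Q^2, \tag{16}
$$

where, with $z=b_qt$,

$$
N_\parallel=(1-v^2)z\coth z,\qquad N_\perp=\frac{z(\cosh vz-v\coth z\sinh vz)}{\sinh z}.
$$

The $z^2$ terms of these functions are $(1-v^2)z^2/3$ and $-(1-v^2)^2z^2/6$. For $Q^2\gg M^2$,

$$
\int_0^1dv\,\frac{1-v^2}{A^2}\to\frac8{Q^4}\Big(\ln\frac{Q^2}{M^2}-1\Big),\qquad\int_0^1dv\,\frac{(1-v^2)^2}{A^2}\to\frac{16}{Q^4}.
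$$

With $C=N_cb_q^2/6\pi^2$, this gives

$$
Q^4\Delta R^\parallel=2C\Big(\ln\frac{Q^2}{M^2}-1\Big),\qquad Q^4\Delta R^\perp=-2C . \tag{17}
$$

Part of this result belongs to the operators in Eq. (15). Their values follow from the $\overline{\rm MS}$ vacuum energy $\Delta\mathcal E=\frac C4\ln(\mu^2/M^2)$, using $M\langle\bar qq\rangle=M\partial_M\mathcal E$ and $\langle T^{xx}-T^{zz}\rangle=b\,\partial_b\mathcal E$:

$$
2M\Delta\langle\bar qq\rangle=-C,\qquad4\langle T^{00}-T^{zz}\rangle=2C\ln\frac{\mu^2}{M^2},\qquad\langle T^{00}-T^{xx}\rangle=0 . \tag{18}
$$

The last relation is explained below. Subtracting Eq. (18) from Eq. (17) leaves $-C+2C\ln(Q^2/\mu^2)$ for $\parallel$, and $-C$ for $\perp$. The mass $M$ has cancelled, as it must.

These chirally even coefficients are the same for the vector and axial currents. Summing over $u$ and $d$ with the normalization factor $1/4$, one obtains

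$$
\boxed{\;R^\lambda=-c_0\ln\frac{Q^2}{\mu^2}+\frac1{Q^4}\left[c_2+t^\lambda-\frac{\kappa}2+\kappa^\lambda\ln\frac{Q^2}{\mu^2}\right]+\frac{c_3^\lambda}{Q^6}+\dots\;} \tag{19}
$$

for $\lambda=\parallel,\perp$, where

$$
\kappa^\parallel=\kappa=\frac{5b^2}{36\pi^2},\qquad\kappa^\perp=0,\qquad t^\parallel=\langle T^{00}-T^{zz}\rangle,\qquad t^\perp=\langle T^{00}-T^{xx}\rangle .
$$

The tensor $T^{\mu\nu}$ is now summed over $u$ and $d$, and terms of order $m_q^2$ are dropped. The usual coefficients are $c_0=(1+\alpha_s/\pi)/8\pi^2$ and $c_2=\frac1{24}\langle\frac{\alpha_s}\pi G^2\rangle\pm\frac12\langle m_u\bar uu+m_d\bar dd\rangle$, with the lower sign for the axial current.

At zero density, boost invariance along the field gives $\langle T^{00}\rangle=-\langle T^{zz}\rangle$. Tracelessness then gives $\langle T^{00}\rangle=\langle T^{xx}\rangle$, for any field strength. At order $B^2$, $\langle T^{\mu\nu}\rangle$ is proportional to the Maxwell stress tensor. The forward matrix element in a real photon identifies the factor as the momentum fraction $\alpha X(\mu^2)$ carried by the $u$ and $d$ quarks and antiquarks, with $\alpha=e^2/4\pi$. Therefore

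$$
t^\perp=0,\qquad t^\parallel=\frac{Xb^2}{4\pi}\qquad(\rho_B=0). \tag{20}
$$

At first order in density, both quantities acquire the known term $\frac12\langle x\rangle^N_{u+d}M_N\rho_B$ [3]. Its field dependence is $\rho_BO(p^2)$.

The weak-field condensates of Sec. II give $\Delta c_2=(7/1296-1/192)b^2/\pi^2$ in the vector channels. This is $1/360$ of $\kappa/2$. The explicit field term thus dominates the change of the scalar condensates at dimension four.

### C. Finite energy sum rules

Integrating $s^nR^\lambda$ around the circle $|s|=s_0$, with $\mu^2=s_0$, gives

$$
\begin{aligned}
\int_0^{s_0}ds\,r^\lambda&=c_0s_0+\kappa^\lambda/s_0,\\
\int_0^{s_0}ds\,s\,r^\lambda&=\tfrac12c_0s_0^2-c_2-t^\lambda+\kappa/2,\\
\int_0^{s_0}ds\,s^2r^\lambda&=\tfrac13c_0s_0^3+c_3^\lambda-\kappa^\lambda s_0 .
\end{aligned} \tag{21}
$$

No form has been assumed for the spectrum below $s_0$. At zero density and order $b^2$, the second relation shows that the first moment of $r^\parallel-r^\perp$ equals $-Xb^2/4\pi$. The polarizations therefore cannot remain degenerate.

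To extract masses, the zero-width ansatz of ref. [7] is used, with two additions. The first is the mixing term of Eq. (12). The second consists of the poles which the field couples to the current, as in ref. [14]:

$$
r^\lambda=F^\lambda\delta(s-m_\lambda^2)+\sum_PW_P^\lambda\,\delta(s-m_P^2)+\text{mixing term}+\text{continuum}. \tag{22}
$$

The field-independent poles at $s=0$ are understood.

The mixing term cancels against Eq. (13) in all three sum rules. Let $\Delta\tilde c_3^\lambda$ be the $O(p^4)$ remainder of $\Delta c_3^\lambda$. Now linearize Eq. (21) about the vacuum values $F$, $m$ and $s_0$, and combine the three relations with the weight $(s-m^2)(s_0-s)$. This weight vanishes at the pole and at the threshold, so $\Delta F$ and $\Delta s_0$ drop out. The result is

$$
\boxed{\begin{aligned}
F(s_0-m^2)\,\Delta m_\lambda^2={}&(s_0+m^2)\Big(\frac\kappa2-\Delta t^\lambda-\Delta c_2\Big)+\kappa^\lambda(s_0-m^2)\\
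&+\sum_PW_P^\lambda(m^2-m_P^2)(s_0-m_P^2)-\Delta\tilde c_3^\lambda .
\end{aligned}} \tag{23}
$$

The catalysis parameter $\xi$ has cancelled from the dimension-six term. Up to $\rho_BO(p^2)$, Eq. (23) also gives the field-induced shift in dilute matter, to be added to the shift at zero field.

For a vector current at rest, parity and charge conjugation allow one insertion of the field to reach states with $J^{PC}=0^{-+},1^{-+},2^{-+}$. The only such mesons below $s_0$ are $P=\pi^0,\eta,\eta'$, and they couple only to $\lambda=0$. Hence $W_P^\perp=0$.

For $\lambda=0$, let the radiative coupling be $g_P\,P\,\mathbf E_V\!\cdot e\mathbf B$, where $\mathbf E_V$ is the electric field of the vector meson. With the same pole dominance as above, the transition form factor is $g_P\sqrt F\,m/(m^2-s)$. This gives

$$
W_P^\parallel=\frac{g_P^2\,Fm^2\,b^2}{(m^2-m_P^2)^2}. \tag{24}
$$

The couplings are fixed by $\Gamma(V\to P\gamma)=\alpha g_P^2k_\gamma^3/3$ or $\Gamma(P\to V\gamma)=\alpha g_P^2k_\gamma^3$, where $k_\gamma$ is the photon energy.

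## IV. Energy levels and decay widths

### A. Pion cloud of the $\omega$ and $\rho$ mesons

The sum rule weights are smooth on the scale $m_\pi$, so they do not separate the $\omega$ pole from the nearby $\rho\pi$ continuum. The displacement of the pole by this continuum can be calculated at zero density in heavy vector meson theory [24]. The $\rho$ and $\omega$ are treated as stable and degenerate.

Chiral symmetry forbids a nonderivative two-pion coupling without a quark mass. There is consequently no term proportional to $\xi_0$, in agreement with Eq. (12). The leading loop comes from the vertex $\frac g2\epsilon_{ijk}\,\omega_i^\dagger\rho^a_jD_k\pi^a+{\rm h.c.}$, with $g=g_{\omega\rho\pi}$.

Each charged pion species contributes $-g^2/8$ times $K_++K_-$ for $\lambda=0$. For $|\lambda|=1$ it contributes $-g^2/8$ times $K_0+K_\pm$, with the upper sign when $\lambda$ has the sign of the pion charge. The $\omega$ emits both $\pi^+$ and $\pi^-$, the $\rho^+$ emits a $\pi^+$, and the $\rho^0$ emits only a $\pi^0$. Through $O(p^3)$, Eq. (5) then gives

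$$
\Delta E_\omega^{0}=-\frac{g^2}{48\pi}\left(3m_\pi^2Z-Y-2m_\pi^3\right),\qquad
\Delta E_\omega^{\pm1}=-\frac{g^2}{96\pi}\left(3m_\pi^2Z+Y-4m_\pi^3\right), \tag{25}
$$

$$
\Delta E^\lambda_{\rho^0}=0,\qquad
\Delta E^\lambda_{\rho^+}=\frac{(2n+1-g_\rho\lambda)b}{2m_\rho}+\frac12\Delta E_\omega^\lambda+\frac{\lambda g^2b\,(Z-m_\pi)}{64\pi}. \tag{26}
$$

Here $n$ is the Landau level of the $\rho^+$, and its physical $g$-factor $g_\rho$ absorbs the term linear in $b$. The $\rho^-$ levels follow from $\lambda\to-\lambda$.

In weak fields, $\Delta E_\omega^0=-g^2b^2/192\pi m_\pi$, while the $b^2$ term of $\Delta E_\omega^{\pm1}$ vanishes.

### B. Decay widths of the $A_1^0$ meson

Since catalysis does not shift the masses, it does not change the phase space for $A_1\to\rho\pi$. The Landau quantization of the products does change it, as is known for $\rho\to\pi\pi$ [25]. The vertex of refs. [7, 26] is used here, with strength $h=\sqrt2\tilde f$ and a pointlike $\rho$ with $g_\rho=2$. For an $A_1^0$ at rest, the amplitude is $(2h/m_\rho)\,\boldsymbol\epsilon^\lambda\!\cdot\mathbf E_\rho^*$, where $E_{\rho i}=D_0\rho_i-D_i\rho_0$.

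For $g_\rho=2$, the $\rho$ propagator consists of a Feynman-gauge part and a pure gradient. The gradient does not contribute to $\mathbf E_\rho$, because $[D_0,D_i]=0$. In the Feynman-gauge part, the spatial component $\lambda$ in orbital level $n$ has squared mass $m_\rho^2+(2n+1-2\lambda)b$. The time component has no spin term and has negative metric.

The parent wave function is constant in space, so the pion and $\mathbf E_\rho$ must be in the same orbital level $n$. The time component reaches this level from level $n-\lambda$, with weight $p_z^2$, $bn$ or $b(n+1)$ for $\lambda=0,+1,-1$. Energy conservation fixes the $\rho^+$ energy and the longitudinal momentum:

$$
\varepsilon_\lambda=\frac{m_A^2+m_\rho^2-m_\pi^2-2\lambda b}{2m_A},\qquad p_{n\lambda}^2=\varepsilon_\lambda^2-m_\rho^2-(2n+1-2\lambda)b .
$$

Each open level contributes $b|\mathcal M|^2/(8\pi m_A^2p_{n\lambda})$. Therefore

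$$
\Gamma^\lambda(A_1^0\to\rho^+\pi^-)=\frac{h^2\,b}{2\pi m_A^2m_\rho^2}\sum_{n:\;p_{n\lambda}^2>0}\frac{w_{n\lambda}}{p_{n\lambda}}, \tag{27}
$$

with

$$
w_{n0}=m_\rho^2+(2n+1)b,\qquad w_{n,\pm1}=\varepsilon_{\pm1}^2-b\big(n+\tfrac12\mp\tfrac12\big).
$$

The $\rho^-\pi^+$ width follows from $\lambda\to-\lambda$.

Let $q$ be the decay momentum at zero field. As $b\to0$, replacing the sum by an integral gives $h^2q(1+2q^2/3m_\rho^2)/2\pi m_A^2$ for every $\lambda$. This is the formula used in ref. [7] at all fields.

## V. Results and Discussions

The numbers below are direct evaluations of the closed expressions. The inputs of ref. [7] are kept:

- $m_\pi=139$ MeV, $f_\pi=93.3$ MeV, $\rho_0=0.15\ {\rm fm}^{-3}$ and $\alpha_s=0.355$;
- $m_\rho=770$ MeV, $m_\omega=783$ MeV and $m_A=1230$ MeV;
- $s_0=1.266\ {\rm GeV}^2$ for the $\rho$ and $1.305\ {\rm GeV}^2$ for the $\omega$, with $F=c_0s_0$.

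In addition, $g_A=1.27$.

**Condensate.** Equation (7) is best controlled in fully polarized neutron matter. There the process $n\to p\pi^-$ is not Pauli blocked, and only neutral pions are exchanged. The one-loop field dependence is then exactly linear in the density. Also, $S$-wave interactions are absent, and such matter is known to be weakly interacting up to about $\rho_0$ [27].

A free neutron gas is fully polarized when $k_F^2<3.83\,b$. At $\rho_0$ this requires $b>2.3m_\pi^2$. Table I gives the results, with $\rho_c$ defined by $\partial\xi/\partial b=0$ in Eq. (7).

**Table I.** The condensate in vacuum and in fully polarized neutron matter. A dash means that the polarization at $\rho_0$ is incomplete.

| $eB/m_\pi^2$ | 1 | 2 | 4 | 6 | 10 |
|---|---|---|---|---|---|
| $\xi_0$ (%) | 0.20 | 0.67 | 1.9 | 3.4 | 6.7 |
| $\Delta\sigma_+$ (MeV) | 4.6 | 8.1 | 12.8 | 16.0 | 20.6 |
| $\xi$ at $\rho_0$ (%) | – | – | −6.8 | −7.5 | −7.4 |
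| $\rho_c/\rho_0$ | 0.13 | 0.27 | 0.54 | 0.81 | 1.29 |

The simple form (8) reproduces the last row to within 7%. The zero-density solution passes smoothly through $3.9m_\pi^2$.

At $\rho_0$ there is inverse catalysis, with the same sign as found in ref. [7] with anomalous moments. Its origin here is different: the field polarizes the nucleons, and it enhances the pion cloud of the aligned states. The effect reaches about 8% near $eB=7.5m_\pi^2$ and then reverses.

**Masses.** With factorization and no mixing term, the sum rules would give $\Delta m_\rho/m_\rho=0.46\,\xi_0$ at zero density, for all polarizations. Section III A shows that this term is an artifact of those two assumptions.

The actual shifts are estimated from Eq. (23) by neglecting $\Delta c_2$ and setting $\Delta\tilde c_3^\lambda=0$. The measured radiative widths [28] give, for $(\pi^0,\eta,\eta')$, $g_P^2\simeq(0.54,\,2.5,\,1.7)\ {\rm GeV}^{-2}$ for the $\rho$ and $(5.4,\,0.20,\,0.16)\ {\rm GeV}^{-2}$ for the $\omega$. In GeV units,

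$$
\begin{aligned}
\Delta m_{\rho^0}^\perp&=0.71\,(eB)^2,&\qquad\Delta m_{\rho^0}^\parallel&=(5.6-8.0X)(eB)^2,\\
\Delta m_\omega^\perp&=0.68\,(eB)^2,&\qquad\Delta m_\omega^\parallel&=(8.0-7.7X)(eB)^2 .
\end{aligned} \tag{28}
$$

The transverse shifts involve no parameter beyond the vacuum sum rule. In the convention $E^2=m^2-4\pi m\beta\,(eB)^2$, the $\rho^0$ has $\beta^\perp=-0.11\ {\rm GeV}^{-3}$. The quenched lattice values of ref. [18], for pion masses between 395 and 574 MeV, range from $-0.07(2)$ to $-0.11(3)\ {\rm GeV}^{-3}$.

The longitudinal shifts depend on $X$. The total parton momentum of the photon is about $0.55\alpha$ at $0.36\ {\rm GeV}^2$ [29], which evolves to about $0.8\alpha$ at $s_0$. With the illustrative choice $X=0.5$, and at $eB=4m_\pi^2$, the $(\perp,\parallel)$ shifts are about $(4,9)$ MeV for the $\rho^0$ and $(4,25)$ MeV for the $\omega$. At the same field and with $g=15\ {\rm GeV}^{-1}$, the pion-cloud terms (25) are $(+2,-9)$ MeV.

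**Widths.** For $\lambda=0$, $p_{n0}^2=q^2-(2n+1)b$. With the vacuum masses, the decay of a longitudinal $A_1^0$ at rest into $\rho^\pm\pi^\mp$ therefore closes at $eB=q^2\simeq6.5m_\pi^2$. The transverse states can still decay, since the spin-aligned $\rho$ becomes lighter. The finite widths of the $\rho$ and $A_1$ will smooth these thresholds.

**Limitations.** The results rest on different levels of approximation.

- Equations (7), (12), (13), (25) and (26) are leading terms of the chiral expansion. Recoil, the $\Delta(1232)$ and the $\rho$ width may give sizable corrections. In symmetric matter at $\rho_0$, the $O(\rho_B^2)$ terms may also be large.
- Equations (19)–(21) hold at leading order in $\alpha_s$ and use no hadronic model.
- Equation (28) is a sum rule estimate. It uses the zero-width ansatz, which omits $O(b^2)$ changes of the multipion continuum, and it is linearized in $b^2$. A remainder $\Delta\tilde c_3=\Lambda^2\kappa/2$ would change the transverse shift by the fraction $\Lambda^2/(s_0+m^2)$. This is 26% for $\Lambda=0.7$ GeV.

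Three quantities are not determined here:

- The $O(b^2)$ shift of the $A_1$. Equation (23) applies, but it needs the change of the pion pole weight at this order, and the transverse $A_1$ also mixes with the $b_1$ and $h_1$.
- The $O(p^4)$ shifts of the charged mesons.
- The size of the mass splitting between $\lambda=\pm1$ in polarized matter, of which Eq. (14) fixes only one moment.

## VI. Summary

The field dependence of the $\rho$, $\omega$ and $A_1$ sum rules has been derived in dilute nuclear matter without a mean-field model or factorization. The condensate is given in closed form for all $eB/m_\pi^2$. It shows magnetic catalysis in vacuum and inverse catalysis in polarized neutron matter above a calculable density, and both are due to pions. At leading chiral order these changes mix the vector and axial-vector correlators and leave the sum rule masses unchanged.

The mass shifts come from explicit field terms in the OPE and depend on the polarization. The transverse term is a pure number, and it gives a $\rho^0$ polarizability consistent with quenched lattice results. The longitudinal term involves the quark momentum fraction of the photon. The $A_1^0\to\rho\pi$ widths depend strongly on polarization through the Landau levels of the products. The mixing relation (12) and the moments (21) can be tested with Euclidean correlators on the lattice at zero density.

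## References

1. D. E. Kharzeev, L. D. McLerran and H. J. Warringa, Nucl. Phys. A **803**, 227 (2008).
2. M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B **147**, 385 and 448 (1979).
3. T. Hatsuda and S. H. Lee, Phys. Rev. C **46**, R34 (1992).
4. A. Mishra, A. Kumar, P. Parui and S. De, arXiv:1811.12570.
5. A. Haber, F. Preis and A. Schmitt, arXiv:1409.0425.
6. A. Mukherjee, S. Ghosh, M. Mandal, S. Sarkar and P. Roy, arXiv:1809.07028.
7. P. Parui and A. Mishra, arXiv:2209.02455.
8. P. Parui and A. Mishra, arXiv:2308.01657.
9. M. Dey, V. L. Eletsky and B. L. Ioffe, Phys. Lett. B **252**, 620 (1990).
10. V. L. Eletsky, Phys. Lett. B **299**, 111 (1993).
11. B. Krippa, arXiv:hep-ph/9708365; G. Chanfray, J. Delorme, M. Ericson and M. Rosa-Clot, arXiv:nucl-th/9809007.
12. I. A. Shushpanov and A. V. Smilga, Phys. Lett. B **402**, 351 (1997); T. D. Cohen, D. A. McGady and E. S. Werbos, Phys. Rev. C **76**, 055201 (2007).
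13. B. C. Tiburzi, Nucl. Phys. A **814**, 74 (2008); A. Deshmukh and B. C. Tiburzi, arXiv:1709.04997.
14. S. Cho, K. Hattori, S. H. Lee, K. Morita and S. Ozaki, Phys. Rev. D **91**, 045025 (2015).
15. A. Ayala, C. A. Dominguez, L. A. Hernandez, M. Loewe, J. C. Rojas and C. Villavicencio, arXiv:1504.01308.
16. A. Samsonov, arXiv:hep-ph/0208165.
17. M. Kawaguchi and S. Matsuzaki, Phys. Rev. D **93**, 125027 (2016).
18. E. V. Luschevskaya, O. V. Teryaev, D. Yu. Golubkov, O. V. Solovjeva and R. A. Ishkuvatov, arXiv:1811.02344, Table 4.
19. H. Dang, L.-Z. Wen, Y.-K. Chen and S.-L. Zhu, arXiv:2608.15263.
20. D. T. Son and M. A. Stephanov, Phys. Rev. D **77**, 014021 (2008).
21. T. D. Cohen, R. J. Furnstahl and D. K. Griegel, Phys. Rev. C **45**, 1881 (1992).
22. H. Leutwyler and M. A. Shifman, Phys. Lett. B **221**, 384 (1989).
23. W.-y. Tsai, Phys. Rev. D **10**, 2699 (1974).
24. E. Jenkins, A. V. Manohar and M. B. Wise, Phys. Rev. Lett. **75**, 2272 (1995).
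25. M. N. Chernodub, Phys. Rev. D **82**, 085011 (2010); A. Bandyopadhyay and S. Mallik, Eur. Phys. J. C **77**, 771 (2017).
26. L. Roca, J. E. Palomar and E. Oset, Phys. Rev. D **70**, 094006 (2004).
27. T. Krüger, K. Hebeler and A. Schwenk, Phys. Lett. B **744**, 18 (2015).
28. S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).
29. R. Nisius, arXiv:hep-ex/9912049.
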